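\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\house}{house}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{On the Northcott property of integers in abelian extensions of varying base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bombieri and Zannier proved that an abelian extension of bounded exponent of a fixed number field has the Northcott property. We study algebraic integers in such extensions when the base field is allowed to move. We show that the union of these extensions over all quadratic fields contains only finitely many integers of bounded house, and we extend this to composita with disjoint ramification and, partly conditionally, to base fields of higher degree. The proofs combine a divisibility property of traces with bounds for torsion in class groups.
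\end{abstract}

\maketitle

\section{Introduction}

A set of algebraic numbers has the Northcott property if it contains only finitely many elements of bounded Weil height. By \cite{Northcott}, this is true of every number field. For a number field $K$, let $K^{(d)}$ be the compositum of all extensions of $K$ of degree at most $d$, and let $K^{(d)}_{\ab}$ be the largest subfield of $K^{(d)}$ that is abelian over $K$. Bombieri and Zannier \cite{BZ} proved that $K^{(d)}_{\ab}$ has the Northcott property, and asked whether the same holds for $K^{(d)}$.

Widmer \cite{Widmer} obtained the property for towers whose relative discriminants grow fast enough. More recently, Man, Technau, Widmer, and Yatsyna \cite{MTWY} proved it for the ring generated by the integers of $\Q^{(2)}$ and of a minimal generating family of cubic fields. Kala \cite{Kala} showed that for Galois extensions of finite exponent the property depends only on ramification, and gave nonabelian examples inside $\Q^{(3)}$ and $\Q^{(4)}$. A complete solution was announced by Castillo \cite{Castillo}. However, the later paper \cite{Kala} records the question as open for every $d\geq 3$, and we make no use of \cite{Castillo}.

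The question has a version for algebraic integers, in which the height is replaced by
\[\house(\alpha)=\max_\sigma|\sigma(\alpha)|,\]
the maximum being taken over the complex embeddings of $\Q(\alpha)$. This is the version needed for the applications to undecidability \cite{Robinson,VV} and to universal quadratic forms \cite{DKM}.

For either version, a first obstacle is that $\Q^{(d^2)}$ contains $K^{(d)}_\ab$ for every field $K$ of degree at most $d$, while the theorem of \cite{BZ} treats one $K$ at a time. The difficulty is already present for cubic fields. Nothing known excludes a sequence of quadratic fields, of discriminant $D$, whose class groups have $3$-rank of order $\log|D|$. Their unramified abelian extensions of exponent $3$ lie in $\Q^{(3)}$, and their degree is a power of $|D|$. In this range the usual lower bounds for the height in terms of the discriminant give nothing.

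Our aim is to remove this obstacle for the house. We prove the following.

\begin{thm}\label{thm:union}
Let $d\geq2$ and $C\geq 1$. Only finitely many algebraic integers $\alpha$ with $\house(\alpha)\leq C$ lie in
\[\bigcup_{[k:\Q]=2}k^{(d)}_{\ab}.\]
\end{thm}

Equivalently, once the house and the exponent are bounded, there are finitely many algebraic integers whose Galois group has an abelian subgroup of index at most $2$. The roots of unity show that the bound on the exponent cannot be dropped.

Theorem \ref{thm:union} is the case of a single field in a statement about composita. Let us say that a Galois extension $N/\Q$, possibly infinite, is \emph{of type $e$} if it has a subfield $k$ with $[k:\Q]\leq 2$ such that $N/k$ is abelian of exponent dividing $e$.

\begin{thm}\label{thm:compositum}
Let $e\geq 2$, $p_0\geq 1$ and $C\geq 1$. There is a finite set $\mathcal E=\mathcal E(e,p_0,C)$ with the following property. Let $(N_i)_{i\in I}$ be any family of extensions of type $e$ such that no prime $p>p_0$ ramifies in two of them, and let $B/\Q$ be any abelian extension of exponent dividing $e$. Then every algebraic integer of house at most $C$ in the compositum of $B$ and all the $N_i$ belongs to $\mathcal E$.
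\end{thm}

No growth condition is placed on the discriminants, and no bound is placed on the degrees of the $N_i$. For example, take any set of quadratic fields with pairwise coprime discriminants. The theorem applies to the compositum of $\Q^{(3)}_\ab$ and all unramified cyclic cubic extensions of these fields, whatever the $3$-ranks of their class groups may be.

To prove Theorem \ref{thm:compositum} we bound the primes that ramify in $\Q(\alpha)$. An inertia element with $t$ conjugates leads, by a classical congruence, to an inequality of the shape $\log p\ll t\log(2C)$. At the primes dividing $D$, the number $t$ can be as large as the $e$-torsion subgroup $\Cl_k[e]$ of the class group, and this is useless. We replace it by an inequality of the shape
\begin{equation}\label{eq:shape}
|D|^{1/2}\ll |\Cl_k[e]|\cdot C^e,
\end{equation}
obtained from traces of products of $e$ conjugates of $\alpha$. The trivial bound $|\Cl_k|\ll|D|^{1/2}\log|D|$ just fails to contradict \eqref{eq:shape}. What is needed is exactly $|\Cl_k[e]|=o(|D|^{1/2})$, and this is a recent theorem of Lemke Oliver and Zaman \cite{LOZ}.

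For base fields of higher degree the same traces can be used, but we need the expected size of the torsion. The $\varepsilon$-conjecture of Brumer and Silverman, Duke, and Zhang \cite{BS,Duke,Zhang} states that
\begin{equation}\label{eq:epsilon}
|\Cl_K[e]|\ll_{n,e,\varepsilon}|\Delta_K|^\varepsilon
\end{equation}
for all $n$, $e$ and $\varepsilon>0$, and all number fields $K$ of degree at most $n$. Here $\Delta_K$ is the discriminant of $K$.

\begin{thm}\label{thm:higher}
Let $d\geq 2$ and $C\geq 1$, and let $\mathcal H$ be the set of algebraic integers of house at most $C$ in $\bigcup_{[K:\Q]\leq d}K^{(d)}_\ab$.
\begin{itemize}
\item Unconditionally, only finitely many elements of $\mathcal H$ have nilpotent Galois group over $\Q$.
\item If \eqref{eq:epsilon} holds, then $\mathcal H$ is finite.
\end{itemize}
\end{thm}

These results do not answer the question of Bombieri and Zannier. They concern the house and not the Weil height, and Theorem \ref{thm:compositum} does not cover all of $\Q^{(3)}$. Remark \ref{rem:limits} explains where the method stops.

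Section \ref{sec:prelim} collects the facts about class groups that we use. The two inequalities for ramified primes are proven in Section \ref{sec:ramified}. We apply them to quadratic base fields in Section \ref{sec:quadratic}, and to base fields of higher degree in Section \ref{sec:higher}.

\section{Some preliminaries}\label{sec:prelim}

We work inside a fixed algebraic closure of $\Q$. We write $\zeta_e$ for a primitive $e$th root of unity and $L_\alpha$ for the Galois closure of $\Q(\alpha)$. The number of primes up to $P$ is $\pi(P)$, and the number of prime factors of $m$ is $\omega(m)$. Ramification refers to finite primes unless we say otherwise.

The group $\Gal(K^{(d)}/K)$ embeds in a product of copies of $S_d$, so its exponent divides $d!$. If $k$ is quadratic, then $k^{(d)}_\ab$ is Galois over $\Q$, and it is therefore of type $d!$. The Galois group of a compositum of extensions of type $e$ is metabelian, of exponent dividing $2e$.

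We begin with a standard consequence of class field theory.

\begin{lem}\label{lem:degree}
Let $K$ be a number field of degree at most $n$. Let $N/K$ be an abelian extension of exponent dividing $e$ that is unramified above every prime $p>P$. Then
\[[N:K]\leq c_1(n,e,P)\,|\Cl_K[e]|,\qquad\text{where}\quad c_1(n,e,P)=2^ne^{n(n+1)\pi(P)}.\]
\end{lem}

\begin{proof}
We may assume that $N/K$ is finite. The inertia group at a finite prime $\mathfrak p$ of $K$ is a quotient of $\OO_{\mathfrak p}^\times/(\OO_{\mathfrak p}^\times)^e$, which has order at most $e^{n+1}$. At most $n\pi(P)$ finite primes ramify, and each real place has an inertia group of order at most $2$. Hence all the inertia groups together generate a subgroup of order at most $c_1(n,e,P)$. The quotient of $\Gal(N/K)$ by this subgroup is a quotient of $\Cl_K/e\Cl_K$, whose order is $|\Cl_K[e]|$.
\end{proof}

\begin{cor}\label{cor:metabelian}
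Given $E$ and $P$, there is a number field containing every Galois extension of $\Q$ that is unramified at all primes $p>P$ and whose group is metabelian of exponent dividing $E$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:degree}, the largest abelian extension of $\Q$ of exponent dividing $E$ that is unramified at all $p>P$ is a number field $K$. By the same lemma, the largest extension of $K$ with these properties is also a number field. It contains all the fields in the statement.
\end{proof}

We will need the following result of Lemke Oliver and Zaman, for quadratic fields only.

\begin{thm}[\cite{LOZ}, qualitative version]\label{thm:LOZ}
Fix integers $n\geq 2$ and $e\geq 2$. As $K$ ranges over the number fields of degree $n$,
\[|\Cl_K[e]|=o\big(|\Delta_K|^{1/2}\big)\qquad\text{as }|\Delta_K|\to\infty.\]
\end{thm}

\begin{rem}
For quadratic fields and $e$ dividing $24$, Theorem \ref{thm:LOZ} already follows from genus theory and any power saving for $3$-torsion. Such savings are due to Pierce \cite{Pierce} and to Helfgott and Venkatesh \cite{HV}. Ellenberg and Venkatesh \cite{EV} proved that
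\begin{equation}\label{eq:EV}
|\Cl_k[3]|\ll_\varepsilon|\Delta_k|^{1/3+\varepsilon}.
\end{equation}
These earlier results suffice for Theorem \ref{thm:union} when $d\leq4$.
\end{rem}

\section{The ramified primes}\label{sec:ramified}

\subsection{Inertia elements with few conjugates}

The first inequality is a form of the familiar bound for ramified primes that underlies \cite{BZ} and \cite{Widmer}. We include the short proof.

\begin{lem}\label{lem:few}
Let $\alpha$ be an algebraic integer with $\house(\alpha)\leq C$, where $C\geq1$. Let $p$ be a prime whose ramification index in $L_\alpha$ is at most $E$. Suppose that an inertia group above $p$ in $\Gal(L_\alpha/\Q)$ contains an element $g\neq1$ with at most $t$ conjugates. Then
\[p\leq(2C)^{tE}.\]
\end{lem}

\begin{proof}
Put $n=[L_\alpha:\Q]$. Let $\PP$ be a prime above $p$ whose inertia group contains $g$, and let $f$ be its residue degree. Since $g\neq1$, there is a conjugate $\alpha'$ of $\alpha$ such that $\beta=g\alpha'-\alpha'$ is nonzero.

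If $z$ commutes with $g$, then $g$ lies in the inertia group of $z\PP$, and so $\beta\in z\PP$. The centralizer of $g$ has at least $n/t$ elements, and the decomposition group of $\PP$ has at most $Ef$ elements. Thus $\beta$ lies in at least $n/(tEf)$ distinct primes, each of norm $p^f$. It follows that
\[p^{n/(tE)}\leq|N_{L_\alpha/\Q}(\beta)|\leq(2C)^n.\qedhere\]
\end{proof}

\subsection{Inertia elements with many conjugates}

We now allow the conjugates of an inertia element to fill a coset of a large abelian subgroup $A$. The idea is to test the congruences on elements fixed by $A$, where all these conjugates act in the same way. The next lemma says that traces of products of only $e$ conjugates already provide enough such elements.

Let $L/\Q$ be a finite Galois extension with $\zeta_e\in L$, and let $A$ be an abelian subgroup of $\Gal(L/\Q(\zeta_e))$ of exponent dividing $e$. For $x\in L$ and a character $\chi$ of $A$, put
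\[\Tr_A(x)=\sum_{a\in A}a(x),\qquad x_\chi=\frac1{|A|}\sum_{a\in A}\chi(a)^{-1}a(x).\]
The values of $\chi$ lie in $\Q(\zeta_e)$. We have $x=\sum_\chi x_\chi$ and $a(x_\chi)=\chi(a)x_\chi$ for $a\in A$.

\begin{lem}\label{lem:traces}
For every $x\in L$ and every character $\chi$ of $A$, the element $x_\chi^e$ is a $\Q(\zeta_e)$-linear combination of the traces
\[\Tr_A\big(a_1(x)\cdots a_e(x)\big),\qquad a_1,\dots,a_e\in A.\]
\end{lem}

\begin{proof}
Expanding the power shows that $x_\chi^e$ is a $\Q(\zeta_e)$-linear combination of the products $a_1(x)\cdots a_e(x)$. Since $\chi^e=1$, the element $x_\chi^e$ is fixed by $A$, and so it equals $|A|^{-1}\Tr_A(x_\chi^e)$. The claim follows because $\Tr_A$ is $\Q(\zeta_e)$-linear.
\end{proof}

This gives the precise form of \eqref{eq:shape}.

\begin{prop}\label{prop:many}
Let $L/\Q$ be a finite Galois extension with $\zeta_e\in L$. Let $H$ be a subgroup of $\Gal(L/\Q(\zeta_e))$, and let $A$ be an abelian subgroup of $H$ of index $2$ and of exponent dividing $e$. Let $m$ be a squarefree positive integer such that, for every prime $\PP$ of $L$ dividing $m$, the inertia group of $\PP$ over $\Q$ has order $2$ and is generated by an element of $H\setminus A$. If $\alpha\in\OO_L$ satisfies
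\begin{equation}\label{eq:small}
2\,|A|\,\house(\alpha)^e<m^{1/2},
\end{equation}
then $\alpha$ is fixed by the commutator subgroup $[H,H]$.
\end{prop}

\begin{proof}
Fix $\tau\in H\setminus A$ and put $n=[L:\Q]$. Take $a_1,\dots,a_e\in A$, and set
\[y=\Tr_A\big(a_1(\alpha)\cdots a_e(\alpha)\big),\qquad\delta=\tau(y)-y.\]
Let $\PP$ divide $m$. Its inertia group is generated by $\tau a$ for some $a\in A$. Since $y$ is an algebraic integer fixed by $A$, we have
\[\tau(y)=\tau a(y)\equiv y\pmod{\PP}.\]
Hence $\delta$ lies in the product of all primes dividing $m$. These primes have ramification index $2$, so their product has norm $m^{n/2}$. On the other hand, every conjugate of $\delta$ has absolute value at most $2|A|\house(\alpha)^e$. By \eqref{eq:small}, we must have $\delta=0$.

Thus $\tau$ fixes all the traces in Lemma \ref{lem:traces}, and it also fixes $\zeta_e$. Therefore $\tau(\alpha_\chi)^e=\alpha_\chi^e$ for every $\chi$, so that $\tau$ multiplies $\alpha_\chi$ by an $e$th root of unity. The same is true of every element of $A$. Since $H$ is generated by $A$ and $\tau$ and fixes the $e$th roots of unity, it acts on each nonzero $\alpha_\chi$ through a character. Hence $[H,H]$ fixes each $\alpha_\chi$, and it fixes their sum $\alpha$.
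\end{proof}

In the cubic case we obtain a power of the discriminant, with no dependence on the degree of $\alpha$.

\begin{cor}\label{cor:cubic}
Let $k$ be a quadratic field of discriminant $D$. Let $\alpha\notin k$ be an algebraic integer in an unramified abelian extension of $k$ of exponent $3$. Then $\house(\alpha)\gg_\varepsilon|D|^{1/18-\varepsilon}$.
\end{cor}

\begin{proof}
Let $N$ be the largest such extension. It is Galois over $\Q$, and $[N:k]=|\Cl_k[3]|$. The nontrivial automorphism of $k$ acts on $\Cl_k$ by inversion, so the commutator subgroup of $\Gal(N/\Q)$ is $\Gal(N/k)$. Since $N\neq k$, we have $k\neq\Q(\zeta_3)$, and hence $\zeta_3\notin N$.

Take $L=N(\zeta_3)$, $H=\Gal(L/\Q(\zeta_3))\cong\Gal(N/\Q)$ and $A=[H,H]$. Let $m\geq|D|/24$ be the product of the primes $p\geq5$ dividing $D$. As $\alpha$ is not fixed by $A$, Proposition \ref{prop:many} gives $2|\Cl_k[3]|\house(\alpha)^3\geq m^{1/2}$. We conclude by \eqref{eq:EV}.
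\end{proof}

\section{The case of quadratic base fields}\label{sec:quadratic}

In this section we prove Theorem \ref{thm:compositum}. Theorem \ref{thm:union} follows on taking $e=d!$, $B=\Q$, and the family with the single member $k^{(d)}_\ab$, because the set $\mathcal E$ does not depend on the family.

Fix $e$, $p_0$ and $C$, and put
\[P=\max\{p_0,\,2e,\,(2C)^{4e}\}.\]
Let $\alpha$ be an algebraic integer as in Theorem \ref{thm:compositum}. For each $i$, let $k_i\subseteq N_i$ be a field of degree at most $2$ over which $N_i$ is abelian of exponent dividing $e$.

\subsection{Reduction to small conductors}

We first simplify the family.

\begin{lem}\label{lem:reduction}
We may assume that $B=\Q$, that the family consists of finitely many number fields $N_1,\dots,N_r$, and that each $N_i/k_i$ is unramified above every prime $p>P$.
\end{lem}

\begin{proof}
The element $\alpha$ lies in a finite subextension of the compositum. So we may assume that $B$ and the $N_i$ are number fields, and that $I$ is finite.

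A Dirichlet character of order dividing $e$ is a product of characters of prime power conductor and of order dividing $e$. By the Kronecker--Weber theorem, $B$ is therefore contained in a compositum of abelian fields $B_q$ of exponent dividing $e$, where $B_q$ is ramified only at the prime $q$. If $q>p_0$ and $q$ ramifies in some $N_i$, we replace $N_i$ by $N_iB_q$, keeping the same $k_i$. Otherwise we add $B_q$ to the family. The hypotheses are preserved, and now we may take $B=\Q$.

Let $L=N_1\cdots N_r$ and $G=\Gal(L/\Q)$. Let $p>P$ be a prime that ramifies in $N_i$, and let $J\subseteq G$ be an inertia group above $p$. The exponent of $G$ divides $2e$ and $p>2e$, so the ramification is tame, and $J$ is cyclic of order at most $2e$. Moreover, $J$ acts trivially on $N_j$ for $j\neq i$.

Let $J^0=J\cap\Gal(L/k_i)$. Since $N_i/k_i$ is abelian, every element of $J^0$ commutes with $\Gal(L/k_i)$, and so it has at most two conjugates in $G$. As $p>(2C)^{4e}$, Lemma \ref{lem:few} shows that $J^0$ acts trivially on $L_\alpha$.

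Let $R_i$ be the subgroup of $G$ generated by the groups $J^0$ attached to all primes of $L$ above those $p>P$ that ramify in $N_i$. It is normal in $G$, and it fixes $\alpha$, $k_i$, and $N_j$ for all $j\neq i$. Let $N_i'$ be the subfield of $N_i$ fixed by $R_i$. Then $N_i'$ is of type $e$, and $N_i'/k_i$ is unramified above every $p>P$.

If $g\in G$ fixes every $N_i'$, then on each $N_i$ it agrees with some $\rho_i\in R_i$. Thus $g=\rho_1\cdots\rho_r$, and $g$ fixes $\alpha$. This shows that $\alpha\in N_1'\cdots N_r'$, and we replace $N_i$ by $N_i'$.
\end{proof}

\subsection{The primes dividing the quadratic discriminants}

The remaining large primes come from the fields $k_i$.

\begin{prop}\label{prop:primes}
There is a constant $P'=P'(e,p_0,C)$ such that every prime ramified in $L_\alpha$ is at most $P'$.
\end{prop}

\begin{proof}
We make the assumptions of Lemma \ref{lem:reduction}. Let $p>P$ be ramified in $L_\alpha$. Then $p$ ramifies in some $N_i$, and hence in $k=k_i$. So $k$ is quadratic and $p$ divides its discriminant $D$. Let $m$ be the product of the primes greater than $P$ that divide $D$. Then
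\begin{equation}\label{eq:m}
|D|\leq c_2m,\qquad\text{where}\quad c_2=4\prod_{\substack{q\leq P\\ q\text{ prime}}}q.
\end{equation}

Let $F$ be the compositum of $\Q(\zeta_e)$ and the fields $N_j$ with $j\neq i$, and put
\[L=FN_i,\qquad H=\Gal(L/F),\qquad A=H\cap\Gal(L/k).\]
The group $H$ is normal in $\Gal(L/\Q)$, and restriction to $N_i$ identifies it with $\Gal(N_i/N_i\cap F)$. In particular $A$ is abelian of exponent dividing $e$, and by Lemma \ref{lem:degree},
\begin{equation}\label{eq:A}
|A|\leq[N_i:k]\leq c_1(2,e,P)\,|\Cl_k[e]|.
\end{equation}

A prime $q>P$ that ramifies in $N_i$ is unramified in $F$. This has two consequences. First, for $q\mid m$, the inertia groups above $q$ lie in $H$. They have order $2$ and act nontrivially on $k$, since $N_i/k$ is unramified above $q$. So $A$ has index $2$ in $H$, and the hypotheses of Proposition \ref{prop:many} on $H$, $A$ and $m$ are satisfied. Second, $N_i\cap F$ is unramified at all primes greater than $P$. By Corollary \ref{cor:metabelian}, there is a constant $t=t(e,P)$ such that
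\begin{equation}\label{eq:t}
[N_i\cap F:\Q]\leq t.
\end{equation}

By Theorem \ref{thm:LOZ}, there is a constant $D_0=D_0(e,P,C)$ such that every quadratic field $k$ with $|D|>D_0$ satisfies
\[2\,c_1(2,e,P)\,|\Cl_k[e]|\,C^e<(|D|/c_2)^{1/2}.\]
If $|D|\leq D_0$, then $p\leq D_0$. Suppose that $|D|>D_0$. Then \eqref{eq:m} and \eqref{eq:A} imply \eqref{eq:small}, and so $[H,H]$ fixes $\alpha$. Being normal in $\Gal(L/\Q)$, it acts trivially on $L_\alpha$.

Let $\iota\in H$ generate an inertia group above $p$. It acts nontrivially on $L_\alpha$, because $p$ ramifies there. Since $H$ embeds in $\Gal(N_i/\Q)$ by restriction, the conjugation action of $\Gal(L/\Q)$ on $H$ factors through $\Gal(N_i/\Q)$. The action on $H/[H,H]$ then factors through $\Gal(N_i\cap F/\Q)$. By \eqref{eq:t}, the image of $\iota$ in $\Gal(L_\alpha/\Q)$ has at most $t$ conjugates. Lemma \ref{lem:few} gives $p\leq(2C)^{2t}$.

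We may therefore take $P'=\max\{P,\,D_0,\,(2C)^{2t}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compositum}]
The group $\Gal(L_\alpha/\Q)$ is metabelian of exponent dividing $2e$, and by Proposition \ref{prop:primes} no prime greater than $P'$ ramifies in $L_\alpha$. By Corollary \ref{cor:metabelian}, $\alpha$ lies in a number field that depends only on $e$, $p_0$ and $C$. We take $\mathcal E$ to be the finite set of integers of this field with house at most $C$.
\end{proof}

\begin{rem}\label{rem:limits}
The argument has two limitations. In a general subfield of $\Q^{(3)}$, one prime can ramify in cubic fields with many different quadratic resolvents. The group $A$ then receives a contribution from each resolvent, and \eqref{eq:small} need not hold. Also, a bound on the Weil height of $\alpha$ does not control the traces in Lemma \ref{lem:traces}, since the denominators of $|A|$ conjugates accumulate. We do not know whether Theorem \ref{thm:union} holds for the Weil height.
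\end{rem}

\section{Base fields of higher degree}\label{sec:higher}

Here we use the traces to generate the base field, provided that it is chosen minimal. In the nilpotent case we replace \eqref{eq:epsilon} by a count of generators. For $\ell$-torsion in $\ell$-extensions, the bound \eqref{eq:epsilon} is known; see Kl\"uners and Wang \cite{KW}.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Put $e=d!$ and $n=e\cdot d!$. All implied constants below depend only on $d$, $C$ and $\varepsilon$. Let $\alpha\in\mathcal H$, say $\alpha\in(K_0)^{(d)}_\ab$ with $[K_0:\Q]\leq d$, and let $L=L_\alpha(\zeta_e)$.

The Galois closure $K_1$ of $K_0(\zeta_e)$ has degree at most $n$. Each conjugate of $\alpha$ generates over $K_1$ an abelian extension of exponent dividing $e$. Hence $L$ is abelian of exponent dividing $e$ over $L\cap K_1$. Among the subfields of $L\cap K_1$ that are Galois over $\Q$, contain $\zeta_e$, and over which $L$ is abelian of exponent dividing $e$, choose a minimal one $K$. Put $A=\Gal(L/K)$.

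We first bound $|A|$. An element $g\neq1$ of $A$ acts nontrivially on $L_\alpha$, and it has at most $n$ conjugates in $\Gal(L/\Q)$. For $p>en$ the inertia groups above $p$ are cyclic, of order at most $en$. By Lemma \ref{lem:few}, $L/K$ is unramified above every prime greater than
\[P=\max\{en,\,(2C)^{en^2}\}.\]
We claim that in both cases of the theorem
\begin{equation}\label{eq:Aeps}
|A|\ll|\Delta_K|^\varepsilon.
\end{equation}
Under \eqref{eq:epsilon}, this follows from Lemma \ref{lem:degree}.

Suppose instead that $\Gal(L_\alpha/\Q)$ is nilpotent, so that $G=\Gal(L/\Q)$ is nilpotent too. A Sylow $\ell$-subgroup $G_\ell$ is then a quotient of $G$. It is the Galois group of an extension of $\Q$ ramified at no more than $\omega(\Delta_K)+\pi(P)$ primes. By the Kronecker--Weber theorem and the Burnside basis theorem, $G_\ell$ can be generated by $s=\omega(\Delta_K)+\pi(P)+1$ elements. The subgroup $A\cap G_\ell$ has index at most $n$ in $G_\ell$, so by Schreier's inequality it can be generated by $ns$ elements. Thus $|A|\leq e^{ns}$. Since $\omega(m)=o(\log m)$, we again obtain \eqref{eq:Aeps}.

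Next we bound $\Delta_K$. Let $K'\subseteq K$ be the field generated by $\zeta_e$ and all the traces $\Tr_A(\alpha_1\cdots\alpha_e)$, where $\alpha_1,\dots,\alpha_e$ run over the conjugates of $\alpha$. Since $A$ is normal in $\Gal(L/\Q)$, the field $K'$ is Galois over $\Q$. The field $L$ is generated over $K'$ by the elements $\alpha'_\chi$, where $\alpha'$ is a conjugate of $\alpha$ and $\chi$ is a character of $A$. By Lemma \ref{lem:traces}, their $e$th powers lie in $K'$. So $L/K'$ is a Kummer extension, abelian of exponent dividing $e$. By minimality, $K'=K$.

Consequently $K$ is generated by at most $n$ algebraic integers of house at most $|A|C^e$. It has a $\Q$-basis consisting of monomials in these generators, with all exponents less than $n$. The discriminant of this basis is a nonzero multiple of $\Delta_K$, and Hadamard's inequality gives
\[|\Delta_K|\leq n^n\big(|A|C^e\big)^{2n^3}.\]
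Combining this with \eqref{eq:Aeps} for $\varepsilon=1/(4n^3)$, we find that $|\Delta_K|\ll|\Delta_K|^{1/2}$. So $|\Delta_K|$ is bounded, and by \eqref{eq:Aeps} so is $|A|$.

Therefore the degree of $\alpha$ is bounded in terms of $d$ and $C$. There are only finitely many algebraic integers of bounded degree and bounded house.
\end{proof}

\end{document}
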